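\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rhat}{\hat{\mathbb{R}}}
\newcommand{\re}{\operatorname{Re}}

\title[Entropy of real quadratic rational maps]{An elementary proof of monotonicity of entropy for quadratic rational maps with three real fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filom showed that the real entropy has connected level sets on the space of real quadratic rational maps with real critical points and three real fixed points. We give a short proof. The space is parametrized by a triangle, and the entropy is monotone along each vertical segment. The main step is a residue computation in which Tsujii's argument for quadratic polynomials is modified by a M\"obius weight vanishing at the second critical value. No quasi-conformal maps are used, and the polynomial case is deduced rather than assumed.
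\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

A quadratic rational map $f$ with real coefficients acts on the circle $\Rhat:=\R\cup\{\infty\}$, and its \textit{real entropy} is
\[
h_\R(f):=h_{\rm top}\left(f|_{\Rhat}\right)\in[0,\log 2].
\]
Let $\mathcal{M}_2(\R)$ be the space of M\"obius conjugacy classes of such maps, and let $\mathcal{S}(\R)$ consist of the classes of maps that commute with a non-trivial M\"obius transformation. Outside $\mathcal{S}(\R)$, a conjugacy between two real maps is unique and hence real, so $h_\R$ is a function on $\mathcal{M}_2(\R)-\mathcal{S}(\R)$. Our purpose is to give a new proof of the main theorem of Filom's paper \cite[Theorems 1.2 and 6.1]{Fil}.

\begin{theorem}[Filom]\label{main}
Let $\Omega\subset\mathcal{M}_2(\R)-\mathcal{S}(\R)$ be the set of classes of real maps whose critical points are real and which have three distinct fixed points in $\Rhat$. Every level set of $h_\R:\Omega\to[0,\log 2]$ is connected.
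\end{theorem}

We shall see that $\Omega$ consists of the classes of the convex combinations
\begin{equation}\label{normal form}
F(y)=ay+\frac{b}{y}+d\qquad(a,b,d>0,\quad a+b+d=1)
\end{equation}
of $y$, $1/y$ and $1$. The fixed point $y=1$ is attracting, with multiplier $\lambda=a-b$. We prove that the real entropy is non-decreasing in $d$ when $\lambda$ is held fixed (Theorem \ref{slices}), and Theorem \ref{main} follows quickly.

\medskip
\textbf{Motivation.}
The proof in \cite{Fil} also slices $\Omega$ by the multiplier of an attracting fixed point. It then compares each slice with the polynomial one, using three substantial results: the straightening theorem of Douady and Hubbard \cite{DH85}, Uhre's holomorphic motion of the connectedness locus \cite{Uhr}, and the monotonicity of entropy for real quadratic polynomials \cite{MT}. Connectedness of the level sets was later established in the whole unimodal region of $\mathcal{M}_2(\R)$, which overlaps $\Omega$, by Gao \cite{Gao} and by Bonifant, Milnor and Sutherland \cite{BMS}. Both papers build on \cite{Fil}, and the first also uses the transversality theory of Levin, Shen and van Strien \cite{LSvS} and density of hyperbolicity. The proof below needs none of these results. It does not address the part of the unimodal region outside $\Omega$.

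The closest earlier argument is Tsujii's \cite{Tsu}. For a real quadratic polynomial $f$ whose critical value $v$ has period $n$, he proves that
\begin{equation}\label{sum}
\sum_{j=0}^{n-1}\frac{1}{(f^{\circ j})'(v)}>0.
\end{equation}
In essence, one multiplies the $j$-th term by $t^j$. A zero with $0<t\leq1$ would give a quadratic differential with $q=t\,f_*q$, contrary to Thurston's principle that the push-forward $f_*$ contracts the $L^1$ norm \cite{DH93}. For a rational map this reasoning breaks down, because $f_*q$ acquires a pole at the second critical value $w$. Our remedy is to replace the constant $t$ by the function
\[
\tau(x)=\frac{x-w}{x-s}\qquad(w\leq s<\infty),
\]
in a coordinate where the attracting fixed point is $\infty$. The differentials that arise may have a double pole at that fixed point, as in the work of Epstein \cite{Eps} and Levin \cite{Lev}. Transfer operators with rational weights were studied by Levin, Sodin and Yuditskii \cite{LSY}, but we do not know of an earlier use of such a weight to obtain the sign in \eqref{sum}. The passage from \eqref{sum} to monotonicity is standard. We carry it out by following preimages of the critical point, as Smania does in his work on $|x|^\ell+c$ \cite[\S2]{Sma}.

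\medskip
\textbf{Outline.}
In \S\ref{S2} we derive the normal form \eqref{normal form} and express the real entropy through a count of preimages. In \S\ref{S3} we prove \eqref{sum}, deduce that this count is monotone, and finish the proof of Theorem \ref{main}.

\medskip
\textbf{Notation and terminology.}
We write $\langle f\rangle$ for the conjugacy class of $f$ and $f^{\circ n}$ for its $n$-th iterate. Periods are always least periods. The \textit{laps} of an interval map are the intervals into which its turning points divide the domain. We use freely that topological entropy is carried by the non-wandering set, and that the entropy on a union of two closed forward-invariant sets is the larger of the two entropies. Only two further results are quoted.
\begin{itemize}
\item[(E1)] If $f$ is a continuous, piecewise strictly monotone self-map of a compact interval and $f^{\circ n}$ has $\ell_n$ laps, then $h_{\rm top}(f)=\lim\frac1n\log\ell_n$ \cite[Theorem 1]{MS}.
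\item[(E2)] Consider the smooth self-maps of $[0,1]$ with exactly one critical point, which is interior and non-degenerate. On this space $h_{\rm top}$ is continuous in the $C^2$ topology \cite{MT,Mis}.
\end{itemize}

\section{A triangular parameter space}\label{S2}

This section replaces $\Omega$ by a triangle and collects the properties of the corresponding maps that are needed in \S\ref{S3}.

\subsection{The normal form}\label{S2.1}
We parametrize the maps \eqref{normal form} by
\[
\Delta:=\{(\lambda,d)\in\R^2\mid 0<d<1-|\lambda|\},\qquad
a=\frac{1-d+\lambda}{2},\quad b=\frac{1-d-\lambda}{2}.
\]
Up to scaling, this is Milnor's mixed normal form \cite{Mil}.

\begin{proposition}\label{triangle}
The map $(\lambda,d)\mapsto\langle F\rangle$ takes $\Delta$ continuously onto $\Omega$.
\end{proposition}

\begin{proof}
Continuity is clear. The critical points of $F$ are $\pm\sqrt{b/a}$. Its fixed points are $\infty$, $1$ and $-b/(1-a)$, with multipliers
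\[
\frac1a\ >\ a-b\ >\ a-\frac{(1-a)^2}{b}.
\]
Since these differ, a M\"obius transformation commuting with $F$ fixes all three points and is the identity. Thus $\langle F\rangle\in\Omega$.

Conversely, let $f$ be a real map as in the definition of $\Omega$. It is the squaring map composed on both sides with real M\"obius transformations, so $f(\Rhat)$ is a proper closed arc. After a real conjugacy this arc omits $\infty$. Then $f(y)-y$ is smooth on $\R$ and has three simple zeros, at which the sign of its derivative alternates. Hence some fixed point has multiplier greater than $1$. Moving it to $\infty$ and its other preimage to $0$ gives $f(y)=ay+b/y+d$ with $0<a<1$. Here $b>0$ because the critical points are real, and $d\neq0$ because $f$ does not commute with $y\mapsto-y$. Conjugating by that map if necessary, we have $d>0$. The finite fixed points have product $-b/(1-a)<0$, so a positive rescaling puts one of them at $1$. Then $a+b+d=1$.
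\end{proof}

From now on $f$ denotes the map $F$ written in the coordinate $x=1/(1-y)$:
\begin{equation}\label{interval form}
f(x)=\frac{x(1-x)}{a-\lambda x}.
\end{equation}
The left half-plane becomes the disk $D:=\{|x-\frac12|<\frac12\}$, and the negative axis becomes the interval $(0,1)$. We make four observations.

\begin{itemize}
\item[\textbf{2.a}] If $\re y\geq0$ and $y\neq0$, then $\re F(y)\geq d>0$, while $F(0)=F(\infty)=\infty$. Hence $f^{-1}(D)\subset D$. Moreover $\re F>0$ in a neighborhood of $y=i$, so $D-f^{-1}(D)$ has positive area.

\item[\textbf{2.b}] If $y>0$ and $y\neq1$, the convex combination $F(y)$ lies strictly between $y$ and $1/y$, that is, $|\log F(y)|<|\log y|$. Such points are therefore wandering. Thus the closed arc $\Rhat-(0,1)$ is forward-invariant under $f$ and carries zero entropy.

\item[\textbf{2.c}] The critical values of $F$ are $1-(\sqrt a\pm\sqrt b)^2$, so those of $f$ are
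\[
v:=\frac{1}{(\sqrt a+\sqrt b)^2},\qquad w:=\frac{1}{(\sqrt a-\sqrt b)^2}>1,
\]
where $w$ is finite if $\lambda\neq0$. The only critical point in $[0,1]$ is $c:=\sqrt a/(\sqrt a+\sqrt b)$. We have $f(c)=v$, and $f$ maps each of $(0,c)$ and $(c,1)$ diffeomorphically onto $(0,v)$.

\item[\textbf{2.d}] Since $f(x)=v-(x-c)^2/(a-\lambda x)$ and $a-\lambda c=\sqrt{ab}$, the affine coordinate $z=(x-c)/\sqrt{ab}$ turns $f$ into
\[
g(z)=u-\frac{z^2}{1-\lambda z},\qquad
u:=\frac{v-c}{\sqrt{ab}}=\frac{1-a-\sqrt{ab}}{\sqrt{ab}\,(\sqrt a+\sqrt b)^2}.
\]
Let a dot denote $\partial/\partial d$ with $\lambda$ fixed. As $\dot a=\dot b=-\frac12$, the last numerator has positive derivative and the last denominator has negative derivative. Hence $\dot u>0$ wherever $u\geq0$.
\end{itemize}

\subsection{Entropy over the triangle}\label{S2.2}
Put $h(\lambda,d):=h_\R(f)$. Call $x\in(0,1)$ \textit{precritical of order} $k\geq0$ if its orbit first meets $c$ at time $k$. By 2.b, the orbit stays in $(0,1)$ up to that time. So, by 2.c, all precritical points are generated from $c$ by the following rule.
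\begin{itemize}
\item[$(*)$] If $x$ is precritical of order $k$ and $x<v$, then $x$ has two preimages of order $k+1$, one on each side of $c$. If $x\geq v$, it has none.
\end{itemize}
Let $N_n$ be the number of precritical points of order less than $n$.

\begin{lemma}\label{count}
The function $h$ is continuous on $\Delta$, and $h=\lim\frac1n\log N_n$. It equals $\log2$ wherever $v\geq1$.
\end{lemma}

\begin{proof}
Suppose $v\leq1$. Then $f$ maps $[0,1]$ to itself, this interval carries all the entropy by 2.b, and $f^{\circ n}$ has $N_n+1$ laps on it. So (E1) gives the formula, and (E2) gives continuity on the closed subset $\{v\leq1\}$ of $\Delta$.

Suppose $v\geq1$. Then $N_n=2^n-1$ by $(*)$. The forward-invariant arc $f(\Rhat)$ contains $[0,1]$ and the non-wandering set. On this arc $f^{\circ n}$ has at least $N_n$ turning points, and at most $2^{n+1}-2$ because its degree is $2^n$. By (E1), $h=\log 2$ on the closed subset $\{v\geq1\}$. The lemma follows.
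\end{proof}

\begin{lemma}\label{ends}
For each $\lambda_0\in(-1,1)$ there are $0<d_0<d_1<1-|\lambda_0|$ such that $h(\lambda,d_0)=0$ and $h(\lambda,d_1)=\log2$ for all $\lambda$ near $\lambda_0$.
\end{lemma}

\begin{proof}
We first show that $h=0$ if $(1+\lambda)u<1$. In that case $0<z<u$ implies $z<1-\lambda z$, and hence $0<u-z<g(z)<u$. The possibly empty set $\{x\mid c<x<v\}$ is thus forward-invariant and contains no precritical point. By $(*)$ and induction there are at most two precritical points of each order, and so $h=0$.

The conditions $(1+\lambda)u<1$ and $v>1$ are open, so it remains to satisfy them with $\lambda=\lambda_0$. At $d=0$ we have $1-a=b$ and $1+\lambda=2a$, whence
\[
(1+\lambda)u=\frac{2\sqrt{ab}-2a}{1+2\sqrt{ab}}<1.
\]
This persists for small $d>0$. As $d\to1-|\lambda_0|$ we have $1/v\to|\lambda_0|<1$, so eventually $v>1$.
\end{proof}

\section{Monotonicity along the slices}\label{S3}

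In view of \S\ref{S2}, Theorem \ref{main} will be a consequence of the following statement.

\begin{theorem}\label{slices}
For each $\lambda\in(-1,1)$, the function $d\mapsto h(\lambda,d)$ is non-decreasing on $(0,1-|\lambda|)$.
\end{theorem}

\subsection{The weighted push-forward}\label{S3.1}
We begin with the inequality \eqref{sum}, which is the main step.

\begin{proposition}\label{positive}
If $\lambda\neq0$ and $c$ has period $n$, then $\sum_{j=0}^{n-1}1/(f^{\circ j})'(v)>0$.
\end{proposition}

\begin{proof}
The points $x_j:=f^{\circ j}(v)$, $0\leq j<n$, are distinct, they lie in $(0,1)$, and $x_{n-1}=c$. For real $s\geq w$ put
\[
\tau(x):=\frac{x-w}{x-s},\qquad r_0:=1,\qquad
r_j:=\tau(x_j)\,\frac{r_{j-1}}{f'(x_{j-1})}\quad(1\leq j<n).
\]
Then $S(s):=\sum_j r_j$ is a continuous real function on $[w,\infty)$. It tends to $1$ as $s\to\infty$, and $S(w)$ is the sum in the statement. It is therefore enough to show that $S$ has no zero.

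Suppose that $S(s)=0$, and consider the rational functions
\[
q(x):=\sum_{j=0}^{n-1}\frac{r_j}{x-x_j},\qquad
f_*q(x):=\sum_{f(\xi)=x}\frac{q(\xi)}{f'(\xi)^2}.
\]
We claim that $q=\tau\,f_*q$.

A finite pole of $f_*q$ is either a critical value or the image of a pole of $q$, so it is $w$ or one of the $x_j$. Near a critical value $e\in\{v,w\}$ we have $f_*q(x)=O(|x-e|^{-3/2})$, so the pole there is at most simple. For $1\leq j<n$, the point $x_j$ is not a critical value and $x_{j-1}$ is its only preimage on the cycle. Hence $f_*q$ has a simple pole at $x_j$ with residue $r_{j-1}/f'(x_{j-1})$. By the definition of $r_j$, this pole cancels in $q-\tau f_*q$. Consequently
\[
P(x):=(x-v)\big[(x-s)\,q(x)-(x-w)\,f_*q(x)\big]
\]
has no finite pole and is a polynomial.

Since $\sum_jr_j=0$, we have $q(x)=Ax^{-2}+O(x^{-3})$ at infinity for some constant $A$. By \eqref{interval form}, one preimage of a large $x$ is $\xi=\lambda x+O(1)$, with $1/f'(\xi)=\lambda+O(x^{-2})$. It contributes $Ax^{-2}+O(x^{-3})$ to $f_*q(x)$. The other tends to the pole $a/\lambda$ of $f$, where $q$ is regular. It has $1/f'(\xi)=O(x^{-2})$ and contributes $O(x^{-4})$. Thus $P(x)=O(x^{-1})$, so $P=0$ and the claim is proved.

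On $D$ we have $\re x<1<w\leq s$, and hence $|\tau|\leq1$. Integrating with respect to area and changing variables, we obtain
\[
\int_D|q|\ \leq\ \int_D|f_*q|\ \leq\ \int_D\,\sum_{f(\xi)=x}\frac{|q(\xi)|}{|f'(\xi)|^2}\ =\ \int_{f^{-1}(D)}|q|.
\]
But $q$ is a non-zero rational function whose poles are simple, so $|q|$ is integrable on $D$ and positive almost everywhere. By 2.a, the last integral is strictly smaller than the first. This is a contradiction.
\end{proof}

\subsection{Connectedness of the level sets}\label{S3.2}
Proposition \ref{positive} prevents precritical points from disappearing as $d$ increases.

\begin{proof}[Proof of Theorem \ref{slices}]
Since $h$ is continuous, we may assume $\lambda\neq0$. Label a precritical point $x$ of order $k$ by the word in $\{L,R\}^k$ that records on which side of $c$ the points $x,f(x),\dots,f^{\circ(k-1)}(x)$ lie. For each $d$, a word $W$ labels at most one point $p_W$. Let $E_W$ be the set of $d$ for which it labels one. We show by induction on the length of $W$ that $E_W$ is empty or an open interval with right endpoint $1-|\lambda|$, and that $p_W$ depends smoothly on $d\in E_W$. Then every $N_n$ is non-decreasing in $d$, and Lemma \ref{count} gives the theorem.

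The empty word labels $c$ for all $d$. Suppose that the assertion holds for a word $W$ of length $k$. Let $\zeta$ be the $z$-coordinate of $p_W$, as in 2.d. By $(*)$,
\[
E_{LW}=E_{RW}=\{d\in E_W\mid u-\zeta>0\}.
\]
On this open set $p_{LW}$ and $p_{RW}$ are smooth by the implicit function theorem. The map $g$ depends on $d$ only through the additive constant $u$. Differentiating $g^{\circ k}(\zeta)=0$ and dividing by $(g^{\circ k})'(\zeta)\neq0$ therefore gives
\[
\dot\zeta+\dot u\sum_{j=1}^{k}\frac{1}{(g^{\circ j})'(\zeta)}=0,
\qquad\text{that is,}\qquad
\dot u-\dot\zeta=\dot u\sum_{j=0}^{k}\frac{1}{(g^{\circ j})'(\zeta)}.
\]
At a zero of $u-\zeta$ we have $p_W=v$, so $c$ has period $k+1$. In particular $c$ is the image of a point of $(0,1)$, so $c\leq v$, and $\dot u>0$ by 2.d. The last sum is positive by Proposition \ref{positive}, since an affine conjugacy preserves derivatives. Thus $u-\zeta$ has positive derivative at each of its zeros in $E_W$. Once positive, it must remain positive as $d$ increases. This completes the induction.
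\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h_0\in[0,\log2]$. By Proposition \ref{triangle}, it suffices to prove that $X:=\{(\lambda,d)\in\Delta\mid h(\lambda,d)=h_0\}$ is connected. By Theorem \ref{slices} and Lemmas \ref{count} and \ref{ends}, the fiber of $X$ over each $\lambda\in(-1,1)$ is a non-empty interval, possibly a point. Suppose that $X$ is the disjoint union of relatively closed sets $X_1$ and $X_2$. Each fiber lies in one of them, so their projections $\Lambda_1$ and $\Lambda_2$ partition $(-1,1)$.

Let $\lambda_m\in\Lambda_i$ converge to $\lambda_0\in(-1,1)$, and take $d_0,d_1$ from Lemma \ref{ends}. For large $m$, the intermediate value theorem gives $\delta_m\in[d_0,d_1]$ with $h(\lambda_m,\delta_m)=h_0$, and then $(\lambda_m,\delta_m)\in X_i$. Since $X_i$ is closed in $\Delta$, a subsequence converges to a point of $X_i$ over $\lambda_0$. So both $\Lambda_i$ are closed in $(-1,1)$. One of them is therefore empty, and $X$ is connected.
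\end{proof}

\begin{remark}
For $\lambda=0$, the map \eqref{interval form} is the logistic map $\mu x(1-x)$ with $\mu=2/(1-d)>2$. Theorem \ref{slices} thus contains the monotonicity of entropy for real quadratic polynomials, obtained here as a limit of the rational case.
\end{remark}

\end{document}
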